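# Fourier's law for interacting bosons on a one-dimensional fluctuating optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of hard-core bosons between two particle reservoirs. The bosons have an arbitrary finite-range density–density interaction, and the hopping rates fluctuate in time as independent finite-state Markov chains. We prove that the steady state obeys the Fourier law $j=-\kappa(n)\nabla n$ in the thermodynamic limit. This holds for any mean hopping rate, any non-zero amplitude and any correlation time of the fluctuations, and any reservoir densities in $(0,1)$. The conductivity is finite, positive and given by the Green–Kubo formula. The gas is in local equilibrium, both on average and for a single typical history of the lattice.

## 1. Introduction

How a diffusive current arises from quantum dynamics is a basic question of nonequilibrium statistical mechanics [1, 2]. Cold atoms give a clean setting for it, since a gas in a one-dimensional optical lattice can behave as a system of hard-core bosons [3]. On a perfect lattice this gas is ballistic. Platini, Harris and Karevski [4] showed that random fluctuations of the hopping rates can produce a linear profile and the Fourier law. Their solution has three restrictions: the model maps onto free fermions, only one bond is active at a time, and the unperturbed hopping rate $t_o$ vanishes. For $t_o>0$ they found numerically a conductivity that diverges with the size. They left the comparison with the Green–Kubo formula open.

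Most later progress concerns white noise. For free particles one now has exact steady-state results [5, 6] and a detailed theory of current fluctuations [7]. Interacting chains have been studied numerically [8] and by strong-noise expansions [9, 10]; see also [11]. For noise with a finite correlation time, diffusion has been proved for one particle on an infinite lattice [12], while many-body results such as [13] are perturbative or numerical. We know of no proof of Fourier's law for an interacting chain with such noise.

In this paper we remove the three restrictions of [4] together and prove the Green–Kubo formula. The equations for the correlations no longer close, so we follow the non-gradient method for classical lattice gases [14, 15], combined with entropy production bounds [16, 17]. The obstacle is that, away from the reservoirs, the bosons evolve under a bounded Hamiltonian and only the lattice variables are dissipative. The main new step transfers the entropy bound from the lattice to the bosons, uniformly in the size and far from equilibrium. It uses the commutator idea of hypocoercivity [18] and the interpolation argument of Kallman and Rota [19].

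## 2. Model

Let $b_l,b_l^+$ be hard-core boson operators on $N$ sites and let $\hat n_l=b_l^+b_l$. The Hamiltonian is

$$
H=-\sum_{l=1}^{N-1}t_lK_l+\sum_{1\le l<m\le N}U_{m-l}(\hat n_l-\tfrac12)(\hat n_m-\tfrac12),\qquad K_l=b_l^+b_{l+1}+b_{l+1}^+b_l. \tag{2.1}
$$

The couplings $U_k$ are real and vanish for $k>r$, where $r\ge1$. The case $U=0$ is the Hamiltonian of [4], up to a uniform chemical potential that disappears in a rotating frame. The case $r=1$ is the XXZ chain. Integrability is never used.

The operator $K_l$ has eigenvalues $0,\pm1$. We shall need the exchange $S_l$ of sites $l$ and $l+1$, and the parity $P_l=(2\hat n_l-1)(2\hat n_{l+1}-1)$. They satisfy

$$
S_l=1+K_l-K_l^2,\qquad P_l=1-2K_l^2,\qquad K_l=\tfrac12S_l(1-P_l). \tag{2.2}
$$

Since $(\hat n_l-\frac12)(\hat n_m-\frac12)=\frac14P_l\cdots P_{m-1}$, every term of $H$ is a polynomial in neighbouring $K$'s.

The hopping rates are $t_l=t(\omega_l)$. The $\omega_l$ are independent copies of an irreducible continuous-time Markov chain on a finite set, with rates $w(a,a')$ and stationary law $\pi$. Reversibility is not assumed. **The only condition on the real function $t$ is that it is not constant.** For example, each bond may switch from $t_o$ to an enhanced value $t_D$ at a fixed rate and return after an exponential time. This differs from the protocol of [4], where the activation rate of a given bond vanishes like $1/N$.

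An observable is a matrix-valued function $A(\omega)$. Writing $A^{l,a}$ for $A$ with $\omega_l$ set equal to $a$, we define

$$
G_lA=\sum_aw(\omega_l,a)(A^{l,a}-A),\qquad E_lA=\sum_a\pi(a)A^{l,a}. \tag{2.3}
$$

The reservoirs have densities $n_L,n_R\in(0,1)$ and one-site density matrices $\rho_{L,R}$. We use the continuous-time limit of the repeated interaction scheme [20, 21], whose Heisenberg generator is

$$
\mathcal D_LA=\Gamma_Ln_L\big(b_1Ab_1^+-\tfrac12\{b_1b_1^+,A\}\big)+\Gamma_L(1-n_L)\big(b_1^+Ab_1-\tfrac12\{b_1^+b_1,A\}\big). \tag{2.4}
$$

The generator $\mathcal D_R$ acts likewise on site $N$, and $\Gamma_{L,R}>0$. For each history $\omega(s)$, the state $\rho_S(s)$ of the gas solves the Lindblad equation with Hamiltonian $H(\omega(s))$ and these two dissipators, from an arbitrary initial state.

Below, $C$ denotes positive constants that depend only on the parameters of the model. Further dependence is shown by a subscript.

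## 3. Dynamics

### 3.1. Averaged evolution

As in [22], we treat the lattice variables as part of the system. The averages $\mathbb E\,\mathrm{tr}[\rho_S(s)A(\omega(s))]$ then evolve with the generator

$$
\mathcal L_N=i[H,\cdot\,]+\sum_lG_l+\mathcal D_L+\mathcal D_R. \tag{3.1}
$$

Let $\mathrm{Tr}$ be the matrix trace followed by the average over the product law $\pi$. The associated trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\|\cdot\|$ is the operator norm maximized over $\omega$. A dagger denotes the adjoint of a generator with respect to $\mathrm{Tr}$, so $G_l^\dagger$ generates the time-reversed chain.

A steady state is a solution $\rho\ge0$ of $\mathcal L_N^\dagger\rho=0$ with $\mathrm{Tr}\rho=1$. One exists because the dimension is finite, and we write $\langle A\rangle=\mathrm{Tr}\rho A$.

Every steady state is invertible. To see this, let $Q(\omega)$ project on the kernel of $\rho(\omega)$. Then $0=\langle\mathcal L_NQ\rangle$ is a sum of non-negative jump terms. Their vanishing shows that $Q$ is independent of $\omega$ and commutes with $b_1,b_1^+,b_N,b_N^+$. The equation $Q\mathcal L_N^\dagger\rho=0$ now reads $QH\rho=0$. So $Q$ commutes with every $H(\omega)$, and hence with every $K_l$. From $[K_l,b_l]=(2\hat n_l-1)b_{l+1}$ it follows by induction that $Q$ commutes with all operators, so $Q=0$.

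The kernel of $\mathcal L_N^\dagger$ is therefore one-dimensional, since a line of steady states would reach a non-invertible one. In particular $\rho$ is unique and gives all long-time averages.

We set

$$
\delta_l=i[K_l,\cdot\,],\qquad J_l=\delta_l\hat n_l=i(b_lb_{l+1}^+-b_l^+b_{l+1}),\qquad \mathcal J_l=t_lJ_l, \tag{3.2}
$$

so that $i[H,\hat n_l]=\mathcal J_{l-1}-\mathcal J_l$ in the bulk. We also use three local gradients,

$$
\nabla_l^1A=A-S_lAS_l,\qquad \nabla_l^2A=A-P_lAP_l,\qquad \nabla_l^3A=A-E_lA. \tag{3.3}
$$

On a ring or on the infinite chain, the generator without reservoirs is denoted by $\mathcal L$. It preserves the product states $\mu_n$, in which each site is occupied with probability $n$ and each $\omega_l$ has law $\pi$. We write $\bar A(n)=\mu_n(A)$ and $\chi=n(1-n)$.

An observable is *neutral* if it commutes with the particle number. On neutral observables $\mu_n$ is a trace, and we put $(A,B)=\mu_n(A^*B)$ and $|A|_n^2=(A,A)$. In this scalar product the gradients are symmetric and non-negative, $\delta_l$ is antisymmetric, and the adjoint of $\mathcal L$ is $\mathcal L^\dagger$. Irreducibility gives $-(A,G_lA)\ge C^{-1}|\nabla_l^3A|_n^2$ for Hermitian $A$.

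### 3.2. Commutation relations

Choose states $a,a'$ with $t(a)\ne t(a')$ and define

$$
\partial_lX=\frac{X^{l,a}-X^{l,a'}}{t(a')-t(a)}.
$$

The only part of $\mathcal L_N^\dagger$ that involves $\omega_l$ is $t_l\delta_l+G_l^\dagger$. Hence

$$
[\mathcal L_N^\dagger,\partial_l]X=t_l\delta_l\partial_lX-\partial_l(t_l\delta_lX)-\partial_lG_l^\dagger X=\delta_lX+\mathcal R_lX. \tag{3.4}
$$

Both $\partial_lX$ and $\mathcal R_lX$ are linear combinations of the terms $X^{l,c}-X$ and $\delta_l(X^{l,c}-X)$, with $c$ running over the states of the bond. The coefficients are real and depend only on $\omega_l$.

Next, with $F_l=[H,K_l]$,

$$
[\mathcal L_N^\dagger,\delta_l]X=[F_l,X]+[\mathcal D_L^\dagger+\mathcal D_R^\dagger,\delta_l]X. \tag{3.5}
$$

The last term is present only for $l=1,N-1$. The operator $F_l$ is a polynomial in the $K_m$ with $|m-l|\le r$. By the Leibniz rule, $[F_l,X]$ is therefore bounded in terms of the neighbouring $\delta_mX$.

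Finally, let $\xi_l=t_l-E_lt_l$. If $A$ does not depend on $\omega_l$, then

$$
E_l\mathcal L_N(\xi_lA)=-\mathrm{Var}_\pi(t)\,\delta_lA. \tag{3.6}
$$

These relations also hold for $\mathcal L$, without the reservoir terms.

We combine them with an interpolation inequality. Let $\mathcal M$ be a linear map on a finite-dimensional space, and suppose that $v=\mathcal My-z$. Taylor's formula gives

$$
v=\frac{e^{h\mathcal M}y-y}{h}-\frac1h\int_0^he^{s\mathcal M}z\,ds-\frac1h\int_0^h(h-s)e^{s\mathcal M}\mathcal Mv\,ds.
$$

Let $q$ be an even convex function that does not increase under $e^{s\mathcal M}$, with $q(0)=0$ and $q(cX)\le c^2q(X)$ for $c\ge1$. Then $q(X_1+X_2+X_3)\le3\sum_i q(X_i)$, and $q(cX)\le cq(X)$ for $0\le c\le1$. The last integral above is $h/2$ times an average, so

$$
q(v)\le12h^{-2}q(y)+3q(z)+\tfrac32h\,q(\mathcal Mv),\qquad 0<h\le1. \tag{3.7}
$$

### 3.3. Decomposition of the current

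Let $\mathfrak A$ be the real space of local, neutral, Hermitian observables of the infinite chain. Let $T$ be the shift and write $A_l=T^lA$. We show that for every $\epsilon>0$ there are $f,g,B^1,B^2,B^3\in\mathfrak A$ such that

$$
\mathcal J_0=g-Tg+\mathcal Lf+\sum_{\alpha=1}^3\nabla_0^\alpha B^\alpha,\qquad |B^\alpha|_n\le\epsilon\quad\text{for all }n\in[0,1]. \tag{3.8}
$$

We abbreviate the last sum as $\nabla B$.

*A fixed density.* Fix $n\in(0,1)$ and let

$$
\mathcal V=\{B\in\mathfrak A^3:\ \nabla B\in(1-T)\mathfrak A+\mathcal L\mathfrak A\}.
$$

Since $\mathcal J_0=\frac12\nabla_0^1\mathcal J_0$, the decomposition at this density follows if $\mathcal V$ is dense in the Hilbert completion of $\mathfrak A^3$.

Let $\zeta=(\zeta^1,\zeta^2,\zeta^3)$ be orthogonal to $\mathcal V$. The formula $\Lambda(g-Tg+\mathcal Lf+\nabla B)=\sum_\alpha(\zeta^\alpha,B^\alpha)$ is then unambiguous. Extend $\Lambda$ linearly to $\mathfrak A$ and to its complexification. It satisfies

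$$
\Lambda T=\Lambda,\qquad \Lambda\mathcal L=0,\qquad \Lambda(\nabla_0^\alpha A)=(\zeta^\alpha,A). \tag{3.9}
$$

We must prove that $\zeta=0$. We first show that $\zeta$ is a limit of vectors

$$
\Big(\sum_l\nabla_0^\alpha f_l\Big)_{\alpha=1,2,3},\qquad f\in\mathfrak A. \tag{3.10}
$$

The argument is an orthogonal expansion of the kind used for classical closed forms [23]. A *monomial* is a finite product with:

- at most one of $\chi^{-1/2}(\hat n_l-n)$, $\chi^{-1/4}b_l$, $\chi^{-1/4}b_l^+$ per site, with as many $b$'s as $b^+$'s;
- at most one factor per bond, taken from an orthonormal basis of real mean-zero functions of $\omega_l$.

Its degree is the number of factors. The monomials form an orthonormal basis, so

$$
\mathcal E(\Lambda):=\sum_\alpha\sum_{Y\ \mathrm{monomial}}|\Lambda(\nabla_0^\alpha Y)|^2=\sum_\alpha|\zeta^\alpha|_n^2<\infty.
$$

It suffices to approximate $\Lambda$, in the sense of $\mathcal E$, by functionals supported on finitely many translation classes of non-constant monomials. Such functionals have the form $\sum_l(f_l,\cdot\,)$, and taking Hermitian parts gives (3.10).

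The gradients preserve the degree. They also preserve the distinction between monomials made only of density factors and all other monomials. Thus $\mathcal E$ splits into a convergent sum. We may discard high degrees and treat each type at a fixed degree $k$.

A monomial containing a $b$ or a bond factor has a translate $Y$ with $\nabla_0^2Y=2Y$ or $\nabla_0^3Y=Y$. At most $2k$ of its translates touch bond $0$ or its two sites. On this type, $\mathcal E$ is therefore comparable to the sum of $|\Lambda(Y)|^2$ over translation classes, and truncation gives the approximation.

Pure density monomials with $k\le1$ contribute nothing to $\mathcal E$. For $k\ge2$ their classes are labelled by the gaps $y\in\mathbb N_0^{k-1}$ between factors. An exchange alters at most two gaps by one unit. Conversely, one gap can be enlarged by at most $k-1$ exchanges, moving the factors on its right in turn. So $\mathcal E$ is comparable to the nearest-neighbour Dirichlet form on $\mathbb N_0^{k-1}$.

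Extend the function $\Lambda$ on this orthant to $\mathbb Z^{k-1}$ by reflection. From its square-summable gradient subtract the projection on the closure of the gradients of finitely supported functions. The Fourier transform $\gamma$ of the remainder obeys

$$
(e^{ip_j}-1)\gamma_m=(e^{ip_m}-1)\gamma_j,\qquad \sum_j(e^{-ip_j}-1)\gamma_j=0.
$$

Thus $\gamma=0$ almost everywhere. Restricting to the orthant proves the approximation by (3.10).

Now write $\mathcal L$ as the sum of the translates of

$$
\mathcal L_{(0)}=i\Big[-t_0K_0+\tfrac14\sum_{k=1}^rU_kP_0\cdots P_{k-1},\ \cdot\ \Big]+G_0,
$$

and set $\Delta=\sum_\alpha\sum_{m=0}^{r-1}\nabla_m^\alpha$. By (2.2), both $\mathcal L_{(0)}$ and its adjoint vanish on $\ker\Delta$. Since $\Delta$ is symmetric with finite spectrum, the projection on $(\ker\Delta)^\perp$ equals $\Delta p(\Delta)$ for a polynomial $p$. Hence $\mathcal L_{(0)}=\Delta\mathcal C\Delta$, where $\mathcal C=p(\Delta)\mathcal L_{(0)}p(\Delta)$ is bounded and preserves $\mathfrak A$.

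Put $\hat\zeta=\sum_\alpha\sum_{m=0}^{r-1}T^m\zeta^\alpha$. For $f\in\mathfrak A$, let $\tilde f$ be the sum of the $f_l$ over a sufficiently long interval. Then

$$
0=\Lambda(\mathcal Lf)=\Lambda(\mathcal L_{(0)}\tilde f)=(\hat\zeta,\mathcal C\Delta\tilde f),
$$

$$
(\Delta\tilde f,\mathcal C\Delta\tilde f)=(\tilde f,G_0\tilde f)\le-C^{-1}|\nabla_0^3\tilde f|_n^2.
$$

When (3.10) tends to $\zeta$, the vector $\Delta\tilde f$ tends to $\hat\zeta$. The two relations give $0=(\hat\zeta,\mathcal C\hat\zeta)\le-C^{-1}|\zeta^3|_n^2$.

So $\zeta^3=0$, which means $\Lambda=\Lambda E_0$. By (3.6) and (3.9), $\Lambda\delta_0=0$. Since $[K_0^2,A]=[K_0,\{K_0,A\}]$, the functional $\Lambda$ also vanishes on commutators with $S_0$ and $P_0$. But $\nabla_0^1A=[S_0,S_0A]$ and $\nabla_0^2A=[P_0,P_0A]$. Therefore $\zeta=0$.

*All densities at once.* At $n=0,1$ we can take $f=g=0$ and $B=(\mathcal J_0/2,0,0)$, because $|J_0|_n^2=2\chi$. The norms are continuous in $n$. So finitely many decompositions $(f^{i},g^{i},B^{i})$ have error below $\epsilon/2$ on relatively open sets covering $[0,1]$. Let $\varphi_i$ be a subordinate smooth partition of unity, and choose $\Psi$ with $\Psi'=-\sum_i\varphi_i'\bar g^{i}$.

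For large $\ell$, let $m=\ell^{-1}\sum_{y=\ell+1}^{2\ell}\hat n_y$ and define

$$
f=\sum_i\varphi_i(m)f^i,\qquad g=\sum_i\varphi_i(m)g^i+\Psi(m),\qquad B=\sum_i\varphi_i(m)B^i.
$$

Since $|m-n|_n\le\ell^{-1/2}$, each component of $B$ has norm at most $\epsilon/2+O(\ell^{-1/2})$, uniformly in $n$.

Put $X(x)=\sum_i\varphi_i(x)Tg^i+\Psi(x)$. Let $m_y$ be the mean occupation of $\{\ell+1,\dots,2\ell+1\}\setminus\{y\}$, so that $m_{\ell+1}=Tm$ and $m_{2\ell+1}=m$. Then

$$
\mathcal J_0-(g-Tg)-\mathcal Lf-\nabla B=\sum_{y=\ell+1}^{2\ell}\big[X(m_y)-X(m_{y+1})\big]+\sum_{y\in\{\ell,2\ell\}}\sum_it_yf^i\delta_y\varphi_i(m).
$$

Each term $Y$ on the right is odd under the corresponding $S_y$. It therefore equals $\frac12\nabla_0^1T^{-y}Y$ modulo $(1-T)\mathfrak A$, and can be absorbed into $g$ and $B^1$.

The second sum changes $B^1$ by $O(1/\ell)$. For the first sum use $m_y-m_{y+1}=(\hat n_{y+1}-\hat n_y)/\ell$. Taylor expansion shows that it changes $B^1$ by

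$$
\frac{\hat n_1-\hat n_0}{2\ell}\sum_{y=\ell+1}^{2\ell}T^{-y}X'(n)+O(\ell^{-1/2})
$$

in the norm $|\cdot|_n$. The observable $X'(n)=\sum_i\varphi_i'(n)[Tg^i-\bar g^i(n)]$ is centred and has a support independent of $\ell$. The average of its translates is thus also $O(\ell^{-1/2})$, uniformly in $n$. Taking $\ell$ large proves (3.8).

## 4. Steady-state current and density

The steady current $j^*=\langle\mathcal J_l\rangle$ does not depend on $l$. We compare it with the Green–Kubo integral for the total current $\mathbf J=\sum_l\mathcal J_l$ on a ring of $M$ sites,

$$
\kappa_{\lambda,M}(n)=\frac1{M\chi}\int_0^\infty e^{-\lambda s}\,(\mathbf J,e^{s\mathcal L}\mathbf J)\,ds. \tag{4.1}
$$

Under the assumptions of section 2, our results are the following.

**(i) Conductivity.** The joint limit $\kappa(n)=\lim_{\lambda\downarrow0,\,M\to\infty}\kappa_{\lambda,M}(n)$ exists. It is continuous on $(0,1)$ and satisfies $C^{-1}\le\kappa(n)\le C$.

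**(ii) Fourier's law.** With $\Phi(n)=\int_0^n\kappa(n')\,dn'$,

$$
\lim_{N\to\infty}Nj^*=-\int_{n_L}^{n_R}\kappa(n)\,dn=-\kappa(n^*(x))\frac{dn^*}{dx}, \tag{4.2}
$$

where the profile $n^*$ on $[0,1]$ is defined by

$$
\Phi(n^*(x))=(1-x)\Phi(n_L)+x\Phi(n_R). \tag{4.3}
$$

**(iii) Local equilibrium.** For every local observable $A$,

$$
\lim_{N\to\infty}\max_l\big|\langle A_l\rangle-\bar A(n^*(l/N))\big|=0. \tag{4.4}
$$

The maximum is over sites $l$ for which $A_l$ lies in the chain.

**(iv) A single history.** For almost every history of the lattice, the time-averaged current is $j^*$. For every local operator $A$ of the bosons,

$$
\lim_{N\to\infty}\max_l\lim_{s_0\to\infty}\frac1{s_0}\int_0^{s_0}\mathbb E\,\big|\mathrm{tr}[\rho_S(s)A_l]-\bar A(n^*(l/N))\big|^2ds=0. \tag{4.5}
$$

### 4.1. Non-fluctuating lattice

The condition that $t$ is not constant cannot be dropped. Direct calculation gives $\delta_lJ_l=2(\hat n_{l+1}-\hat n_l)$ and $\delta_lJ_{l+1}+\delta_{l+1}J_l=0$. For $U=0$ it follows that

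$$
i[H,\mathbf J]=-2\sum_lt_l^2(\hat n_{l+1}-\hat n_l). \tag{4.6}
$$

If $t_l=t_o\neq0$, the total current is conserved and $\kappa_{\lambda,M}=2t_o^2/\lambda$ diverges. The open chain then has a flat bulk profile and a current independent of $N$ [21].

### 4.2. Fluctuating lattice

#### 4.2.1. Entropy production

Let $\psi=\sqrt\rho$. For $1\le l\le N-1$ define

$$
\sigma_l=\|\nabla_l^3\psi\|_2^2,\qquad \eta_l=\|\delta_l\psi\|_2^2.
$$

At the left end put $\sigma_0=\|\sqrt{n_L}\,b_1^+\psi-\sqrt{1-n_L}\,\psi b_1^+\|_2^2$, and define $\sigma_N$ likewise at the right end. Set $\eta_0=\eta_N=0$ and $e_l=\sigma_l+\eta_l$.

We expand the identity $\langle\mathcal L_N\ln\rho\rangle=0$. The Hamiltonian term vanishes. Since $\mathrm{tr}\rho(\omega)=1$, the term $-\langle G_l\ln\rho\rangle$ is a weighted sum of relative entropies between $\rho$ and $\rho^{l,a}$. Apply $x\ln(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$ to each pair of their eigenvalues. This bounds each relative entropy below by $\mathrm{tr}(\psi-\psi^{l,a})^2$. By irreducibility, $-\langle G_l\ln\rho\rangle\ge\sigma_l/C$.

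For the left reservoir, let $p_i$ and $|i\rangle$ be the eigenvalues and eigenvectors of $\rho(\omega)$. Then $-\langle\mathcal D_L\ln\rho\rangle$ is the average over $\omega$ of

$$
\Gamma_L\sum_{i,j}|\langle i|b_1^+|j\rangle|^2\,[n_Lp_j-(1-n_L)p_i]\ln\frac{p_j}{p_i}.
$$

Without the logarithm, this average is the inflow $j^*$. Using $(x-y)\ln(x/y)\ge(\sqrt x-\sqrt y)^2$, we bound it below by $\Gamma_L\sigma_0-j^*\ln[n_L/(1-n_L)]$. The right reservoir is the same, with inflow $-j^*$. Adding all terms,

$$
\sum_{l=0}^N\sigma_l\le C|j^*|. \tag{4.7}
$$

We also need to know what $\sigma_0$ controls. For fixed $k$, consider the maps

$$
X\mapsto\sqrt{n_L}\,b_1^+X-\sqrt{1-n_L}\,Xb_1^+,\qquad X\mapsto\sqrt{n_L}\,Xb_1-\sqrt{1-n_L}\,b_1X,
$$

together with $\delta_l$ and $\nabla_l^3$ for $1\le l<k$. The first two vanish exactly when $\rho_L^{-1/2}X$ commutes with $b_1$ and $b_1^+$, that is, when $X$ has a tensor factor $\sqrt{\rho_L}$ on site 1. By exchange symmetry, the common kernel of all the maps consists of the operators $(\sqrt{\rho_L})^{\otimes k}\otimes X'$ that are independent of $\omega_1,\dots,\omega_{k-1}$.

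Let $\psi_k$ be the orthogonal projection of $\psi$ on this kernel; it is Hermitian. The maps act on a fixed finite-dimensional tensor factor, so

$$
\|\psi-\psi_k\|_2^2\le C_k(e_0+\dots+e_{k-1}). \tag{4.8}
$$

The same holds at the right end.

#### 4.2.2. From the lattice to the bosons

The quantities $\eta_l$ do not appear in (4.7). To bound them we apply (3.7) with $\mathcal M=\mathcal L_N^\dagger$ and, for Hermitian $X$,

$$
q(X)=\sup\big\{\mathrm{Tr}XA-\langle A^2\rangle:\ A=A^*,\ \|A\|\le1\big\}. \tag{4.9}
$$

This function is even and convex, and $q(0)=0$. Replacing $A$ by $A/c$ gives $q(cX)\le c^2q(X)$ for $c\ge1$. The map $e^{s\mathcal L_N}$ is positive and unital. It contracts $\|\cdot\|$, and Kadison's inequality with stationarity gives $\langle(e^{s\mathcal L_N}A)^2\rangle\le\langle A^2\rangle$. So $q$ does not increase under $e^{s\mathcal M}$. Moreover $\langle A^2\rangle=\|A\psi\|_2^2$, and the Cauchy–Schwarz inequality gives

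$$
q(\psi Y+Y^*\psi+Z)\le\|Y\|_2^2+\|Z\|_1. \tag{4.10}
$$

By (3.4) we may take $v=\delta_l\rho$, $y=\partial_l\rho$ and $z=\mathcal R_l\rho$. We estimate the terms of (3.7) in turn.

*The terms $y$ and $z$.* For $d=\psi^{l,c}-\psi$ we have $\|d\|_2^2\le C\sigma_l$, and

$$
\rho^{l,c}-\rho=\psi d+d\psi+d^2,
$$

$$
\delta_l(\rho^{l,c}-\rho)=\psi\,\delta_ld+(\delta_ld)\psi+\{\delta_l\psi,d\}+\delta_l(d^2).
$$

Thus (4.10) yields $q(y)+q(z)\le C(\sigma_l+\sqrt{\sigma_l\eta_l})$.

*The term $\mathcal Mv$.* This is the right side of (3.5) with $X=\rho$. Its first part is $\psi[F_l,\psi]+[F_l,\psi]\psi$, where $[F_l,\psi]$ is Hermitian. The Leibniz rule gives $\|[F_l,\psi]\|_2^2\le C\sum_{|m-l|\le r}\eta_m$.

For $l=1$ there is also $\mathcal T\rho$, with $\mathcal T=[\mathcal D_L^\dagger,\delta_1]$. This map preserves Hermiticity and is a finite sum of maps $X\mapsto Q_1XQ_2$, where $Q_{1,2}$ act on the first two sites. Write $\psi=\psi_2+d$, with $\psi_2$ as in (4.8). Both $\mathcal D_L^\dagger$ and $\delta_1$ annihilate $\psi_2^2$. Since $\rho_L$ is invertible, $Q_1\psi_2=\psi_2Q_1'$ for a fixed two-site matrix $Q_1'$. Hence $\mathcal T(\psi_2d)=\psi_2Y$ with $\|Y\|_2\le C\|d\|_2$, and

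$$
\mathcal T\rho=\psi Y+Y^*\psi+\big[\mathcal T(d^2)-dY-Y^*d\big].
$$

By (4.8) and (4.10), $q(\mathcal T\rho)\le C(e_0+e_1)$. The right end is the same. So for every bond, $q(\mathcal Mv)\le C\sum_{|m-l|\le r}e_m$.

*A lower bound on $q(v)$.* Let $\rho_\theta=e^{i\theta K_l}\rho e^{-i\theta K_l}$. For Hermitian $A$ with $\|A\|\le1$, definition (4.9) gives

$$
\frac d{d\theta}\mathrm{Tr}\rho_\theta A\le q(v)+\mathrm{Tr}\rho_\theta A^2.
$$

Apply this first to $A^2$ and use $A^4\le A^2$. Gronwall's inequality shows that the right side is at most $e^\theta[q(v)+\langle A^2\rangle]$. Integrating up to $\theta=\ln2$, which we now fix, gives $q(\rho_\theta-\rho)\le q(v)$.

Put $\Sigma=\sqrt{\rho_\theta}+\psi$ and $d=\sqrt{\rho_\theta}-\psi$, and let

$$
B=2\int_0^\infty e^{-s\Sigma}\,d\,e^{-s\Sigma}\,ds.
$$

Then $\{\Sigma,B\}=2d$, and $\|B\|\le1$ because $-\Sigma\le d\le\Sigma$. From $\rho_\theta-\rho=\frac12\{\Sigma,d\}$ we get $\mathrm{Tr}(\rho_\theta-\rho)B=\|d\|_2^2$. Also

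$$
4\|d\|_2^2=2\|B\Sigma\|_2^2+2\,\mathrm{Tr}(B\Sigma B\Sigma)\ge2\|B\Sigma\|_2^2,
$$

so $\langle B^2\rangle=\frac14\|B\Sigma-Bd\|_2^2\le\frac32\|d\|_2^2$. The choice $A=B/3$ in (4.9) gives $q(\rho_\theta-\rho)\ge\|d\|_2^2/6$. Finally, $\|d\|_2=\|[e^{\pm i\theta K_l},\psi]\|_2$ and $\sin(\theta K_l)=K_l\sin\theta$. Therefore $\eta_l\le Cq(v)$.

Inequality (3.7) now reads

$$
\eta_l\le Ch^{-2}(\sigma_l+\sqrt{\sigma_l\eta_l})+Ch\sum_{|m-l|\le r}(\sigma_m+\eta_m).
$$

Sum over $l$ and fix $h$ small, independently of $N$. The terms containing $\eta$ can then be absorbed on the left, which gives $\sum\eta_l\le C\sum\sigma_l$.

For any $A$ we have $|\langle\delta_lA\rangle|\le2\sqrt{\eta_l}\,\|A\|$. In particular $|j^*|\le C\sqrt{\eta_l}$ on every bond. With (4.7) this yields $(N-1)j^{*2}\le C|j^*|$, and so

$$
|j^*|\le\frac CN,\qquad \sum_{l=0}^Ne_l\le\frac CN. \tag{4.11}
$$

#### 4.2.3. The conductivity

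On a large ring let $u=(\lambda-\mathcal L^\dagger)^{-1}\mathbf J$, with $0<\lambda\le1$. Then $\mu_n(u)=0$ and

$$
M\chi\kappa_{\lambda,M}=(u,\mathbf J)\ge\lambda|u|_n^2+C^{-1}\sum_l|\nabla_l^3u|_n^2. \tag{4.12}
$$

We apply (3.7) again, with $\mathcal M=\mathcal L^\dagger-\lambda$ and $q=|\cdot|_n^2$. Since $\partial_l\mathbf J=-J_l$, relation (3.4) gives

$$
v_l:=\delta_lu+J_l=\mathcal M\partial_lu-\mathcal R_lu.
$$

Let $X=\sum_mm(\hat n_m-n)$, summed over a long interval around $l$. Inside this interval $\delta_mX=-J_m$, and $\mathcal L^\dagger X$ agrees with $-\mathbf J$ up to terms far from $l$. Thus $v_m=\delta_m(u-X)$ near $l$, and (3.5) gives $\mathcal Mv_l=[F_l,u-X]-\lambda J_l$. Consequently

$$
|v_l|_n^2\le Ch^{-2}|\nabla_l^3u|_n^2+Ch\Big(\lambda^2\chi+\sum_{|m-l|\le r}|v_m|_n^2\Big).
$$

Set $V=(M\chi)^{-1}\sum_l|v_l|_n^2$. Summing as before and using (4.12), we obtain $V\le C(\kappa_{\lambda,M}+\lambda^2)$.

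On the ring $\sum_l\delta_lJ_l=0$, so $\sum_l(J_l,v_l)=2M\chi$. By Cauchy–Schwarz, $V\ge2$. On the other hand $(u,\mathcal J_l)=-(v_l,t_l(\hat n_l-n))$, so $\kappa_{\lambda,M}\le C\sqrt V$. Combining these three inequalities,

$$
C^{-1}-\lambda^2\le\kappa_{\lambda,M}\le C,\qquad \lambda|u|_n^2+\sum_{\alpha,l}|\nabla_l^\alpha u|_n^2\le CM\chi. \tag{4.13}
$$

Here we used (2.2) to bound $\nabla_l^{1}u$ and $\nabla_l^2u$ by $\delta_lu$. The constants do not depend on $n$.

Now sum the translates of (3.8) over the ring and take the scalar product with $u$. Use $\mathcal L^\dagger u=\lambda u-\mathbf J$, the bounds (4.13), and $|\sum_l(f_l-\bar f)|_n\le C_f\sqrt M$. The result is

$$
\Big|\chi\kappa_{\lambda,M}+\sum_l(\mathcal J_l,f)\Big|\le(C\epsilon+C_f\sqrt\lambda)\sqrt\chi.
$$

Next take the scalar product of (3.8) with $X$, summed over a long interval around the origin. We have

$$
(X,\mathcal J_0)=0,\qquad (X,g-Tg)=-\sum_l(\hat n_l-n,g)=-\chi\bar g'(n),
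$$

$$
(X,\mathcal Lf)=-\sum_l(\mathcal J_l,f),\qquad (X,\nabla B)=(\hat n_1-\hat n_0,B^1).
$$

So $|\chi\bar g'+\sum_l(\mathcal J_l,f)|\le C\epsilon\sqrt\chi$. For $M$ large compared with the supports in (3.8), it follows that

$$
|\kappa_{\lambda,M}(n)-\bar g'(n)|\le\frac{C\epsilon+C_f\sqrt\lambda}{\sqrt\chi}.
$$

Since $\epsilon$ is arbitrary, the joint limit $\kappa$ exists and is a locally uniform limit of polynomials. With (4.13) this proves (i). The function $\chi^{-1/2}$ is integrable, so after adding a constant to $g$ we also have

$$
\max_{0\le n\le1}|\bar g(n)-\Phi(n)|\le C\epsilon. \tag{4.14}
$$

#### 4.2.4. The current

Each of $S_l\rho S_l$, $P_l\rho P_l$ and $\rho^{l,c}$ has the form $(\psi+d)^2$ with $\|d\|_2^2\le Ce_l$. For Hermitian $B$ this gives

$$
|\langle\nabla_l^\alpha B\rangle|\le C\sqrt{e_l}\,\langle B^2\rangle^{1/2}+Ce_l\|B\|. \tag{4.15}
$$

Consider the steady state as seen from a site $l_N$, as $N\to\infty$. By compactness it has subsequential limits on the infinite or half-infinite chain, which we call *local limits*. By (4.11) and (4.15), a local limit annihilates all gradients. The gradients $\nabla^3$ make the $\omega_l$ independent with law $\pi$. The gradients $\nabla^2$ remove all off-diagonal elements, and the gradients $\nabla^1$ make the occupations exchangeable. By de Finetti's theorem, every local limit is a mixture $\int\mu_n\,\nu(dn)$.

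At the left end, (4.8) and (4.11) give $\|\rho-\psi_k^2\|_1\le C_kN^{-1/2}$. If $A$ lives on the first $k$ sites and the bonds between them, and $W$ lives on the other sites, then

$$
|\langle AW\rangle-\bar A(n_L)\langle W\rangle|\le C_kN^{-1/2}\|A\|\|W\|. \tag{4.16}
$$

The same holds at the right end.

Fix a decomposition (3.8). Choose $k$ so that $f$, $g$, $B^\alpha$ and bond $0$ lie within distance $k-r-3$ of the origin. For $k\le l\le N-k$ we then have $\langle\mathcal Lf_l\rangle=\langle\mathcal L_Nf_l\rangle=0$. The form of the local limits gives $\langle(B_l^\alpha)^2\rangle\le\epsilon^2+o(1)$ uniformly in $l$. Here and below, $o(1)$ refers to $N\to\infty$ at fixed $\epsilon$.

Sum the expectation of (3.8) over the bonds from $k$ to $l-1$. By (4.11), $\sum_m\sqrt{e_m}\le C$, so (4.15) yields

$$
\big|(l-k)j^*-\langle g_k\rangle+\langle g_l\rangle\big|\le C\epsilon+o(1). \tag{4.17}
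$$

Take $l=N-k$, use (4.14) and (4.16), and let $\epsilon\to0$ after $N\to\infty$. This gives $Nj^*\to\Phi(n_L)-\Phi(n_R)$, which is (ii).

The same equations show that every local limit with $l_N/N\to x$ satisfies

$$
\int\Phi\,d\nu=\Phi(n^*(x)). \tag{4.18}
$$

#### 4.2.5. The density profile

It remains to show that $\nu$ is a point mass. We use the Green function method for excluding such mixtures in classical systems [24]. Let $\tilde n_y=\hat n_y-\langle\hat n_y\rangle$ and

$$
\Theta=\frac1{2N^2}\sum_{y,y'}(\min(y,y')-1)(N-\max(y,y'))\,\tilde n_y\tilde n_{y'}.
$$

This observable does not involve the end sites. Its stationarity therefore reads

$$
\sum_l\tfrac12\langle\{\mathcal J_l,W_l\}\rangle=0,\qquad W_l=\frac1{N^2}\Big[\sum_{y>l}(N-y)\tilde n_y-\sum_{y\le l}(y-1)\tilde n_y\Big].
$$

Each $\{\mathcal J_l,\tilde n_y\}$ is $\delta_l$ applied to a bounded observable. For $y=l,l+1$ this follows from $\{J_l,\hat n_y\}=J_l$. Its expectation is thus $O(N^{-1/2})$.

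Let $W_l'$ be $W_l$ with the sites $l-k<y\le l+k$ omitted. Dropping these terms, and the bonds near the ends, leaves

$$
\sum_{l=k}^{N-k}\langle\mathcal J_lW_l'\rangle=o(1).
$$

We insert (3.8) and consider its three parts.

First, stationarity gives $\langle(\mathcal Lf_l)W_l'\rangle=-\langle f_l\mathcal L_NW_l'\rangle$. The observable $\mathcal L_NW_l'$ is a combination of currents on bonds disjoint from the support of $f_l$, and the absolute values of its coefficients sum to $O(1/N)$. Each expectation is therefore $O(N^{-3/2})$, and their sum is $o(1)$.

Second, $W_l'\nabla_l^\alpha B_l^\alpha=\nabla_l^\alpha(W_l'B_l^\alpha)$. The factor $W_l'$ commutes with $B_l^\alpha$ and has norm at most one. By (4.15), these terms sum to at most $C\epsilon+o(1)$ in absolute value.

Third, we sum the terms $\langle(g_l-g_{l+1})W_l'\rangle$ by parts. The end terms tend to zero by (4.16), because $\langle W_l'\rangle=0$. Altogether,

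$$
\frac1{N^2}\sum_{l=k+1}^{N-k}\Big[(N-l-k)\langle\tilde n_{l+k}g_l\rangle+(l-k-1)\langle\tilde n_{l-k}g_l\rangle\Big]\le C\epsilon+o(1). \tag{4.19}
$$

In a local limit, $\beta_l=\langle\tilde n_l\tilde n_{l+1}\rangle$ tends to $\mathrm{Var}_\nu(n)$, while $\langle\tilde n_{l\pm k}g_l\rangle$ tends to $\mathrm{Cov}_\nu(n,\bar g(n))$. By (4.14) and $\Phi'\ge C^{-1}$, this covariance is at least $C^{-1}\mathrm{Var}_\nu(n)-C\epsilon$. By compactness we have, uniformly in $l$,

$$
\langle\tilde n_{l\pm k}g_l\rangle\ge C^{-1}\beta_l-C\epsilon-o(1),\qquad \beta_l\ge-o(1).
$$

Since $\epsilon$ is arbitrary, (4.19) shows that $N^{-1}\sum_l|\beta_l|\to0$.

Two exchanges translate $\hat n_l\hat n_{l+1}$ by one site, so $|\beta_{l+1}-\beta_l|\le C(\sqrt{e_l}+\sqrt{e_{l+1}})$. By (4.11), $|\beta_l-\beta_m|\le C\sqrt{|l-m|/N}$. The convergence in mean therefore implies $\max_l|\beta_l|\to0$.

Every $\nu$ is thus a point mass, and by (4.18) it is located at $n^*(x)$. This proves (iii).

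#### 4.2.6. A single history

The kernel of $\mathcal L_N^\dagger$ is one-dimensional, so $\mathcal J_l-j^*=\mathcal L_NA$ for some observable $A$. The process

$$
\mathrm{tr}[\rho_S(s)A(\omega(s))]-\int_0^s\big(\mathrm{tr}[\rho_S(s')\mathcal J_l(\omega(s'))]-j^*\big)ds'
$$

is a martingale with bounded increments over unit times. It is therefore almost surely $o(s)$, which proves the first part of (iv).

For (4.5), take two copies of the gas, each with its own reservoirs, driven by the same $\omega(s)$. The argument of section 3.1 applies with $K_l$ replaced by $K_l\otimes1+1\otimes K_l$, and gives a unique, invertible steady state $\langle\cdot\rangle_2$. For operators $A$ of the bosons define the seminorm

$$
\mathcal N(A)^2=\langle A^*\otimes A\rangle_2=\lim_{s_0\to\infty}\frac1{s_0}\int_0^{s_0}\mathbb E\,|\mathrm{tr}\rho_S(s)A|^2ds.
$$

By uniqueness, the state is invariant under phase rotations of either copy. So $\mathcal N$ vanishes on operators that change the particle number by a non-zero amount, and we need only treat neutral $A$.

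The entropy calculation (4.7) also holds for two copies, each of which carries the current $j^*=O(1/N)$. Thus applying $E_l$ to a bounded observable changes its expectation by $O(N^{-1/2})$. Stationarity and the two-copy form of (3.6) now show that the commutator of $K_l\otimes1+1\otimes K_l$ with a local operator has expectation $O(N^{-1/2})$. Integrating over an angle $\theta$,

$$
\mathcal N(e^{i\theta K_l}Ae^{-i\theta K_l})^2=\mathcal N(A)^2+O(N^{-1/2}), \tag{4.20}
$$

uniformly in $l$ and in the position of the local operator $A$.

Introduce Jordan–Wigner fermions $c_y$. A neutral local operator is a combination of neutral products with at most one of $c_y,c_y^+,\hat n_y$ per site. For $\theta=\pi/2$, the rotation in (4.20) exchanges $c_l$ and $c_{l+1}$ up to phases.

Suppose a product contains a factor $c_y$. By repeated exchanges, move this factor past all the others and then on to $k$ different sites $y_1,\dots,y_k$. This gives operators $Yc_{y_i}$, up to phases, with a common $Y$ of norm at most one. Since $\|\sum_ia_ic_{y_i}\|^2=\sum_i|a_i|^2$, every density matrix satisfies $\sum_i|\mathrm{tr}\rho_SYc_{y_i}|^2\le1$. By (4.20), the original product has $\limsup\mathcal N^2\le1/k$ for every $k$, so its seminorm tends to zero.

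There remain the products $D$ of occupation numbers. The difference $D-S_lDS_l$ is either zero or $\pm(\hat n_l-\hat n_{l+1})D'$, with $D'$ supported on other sites. The rotation with $\theta=\pi/4$ turns it into $\pm J_lD'$, which is a sum of products of the type just treated. Hence, up to $o(1)$ in the seminorm, $D_l$ may be replaced by the average of $k$ consecutive translates. Now use $\mathcal N(A)^2\le\langle A^*A\rangle$ and (4.4) to obtain

$$
\limsup_{N\to\infty}\max_l\mathcal N\big(D_l-\bar D(n^*(l/N))\big)^2\le C_D/k.
$$

Letting $k\to\infty$ completes the proof of (iv).

#### 4.2.7. The gas without interaction

For $U=0$, take the limit $M\to\infty$ first in (4.1). By the Lieb–Robinson bound [25], the correlation becomes that of the infinite chain. There, for each history, the evolved current is bilinear in the fermions. By Wick's theorem, the covariance in $\mu_n$ of two bilinears with one-particle matrices $A$ and $B$ is $\chi\,\mathrm{tr}AB$. The factor $\chi$ cancels in (4.1), so $\kappa$ does not depend on $n$, and

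$$
n^*(x)=n_L+(n_R-n_L)x,\qquad j^*=-\kappa\,\frac{n_R-n_L}N+o(1/N). \tag{4.21}
$$

The linear profile and the Fourier law found in [4] therefore persist in the thermodynamic limit for every $t_o$, once each bond fluctuates at a fixed rate.

One case can be evaluated explicitly. Let $t_l=\pm t_o$ change sign at rate $1/(2\tau)$, so that its correlation time is $\tau$. Then (4.6) vanishes and $\mathcal L\mathbf J=-\mathbf J/\tau$. This gives $\kappa=2t_o^2\tau$ for every $\tau$.

## 5. Conclusion

We have proved Fourier's law, the Green–Kubo formula and local equilibrium for interacting hard-core bosons on a fluctuating lattice. Arbitrarily weak or slow fluctuations suffice, and the reservoir densities need not be close. The density profile is given by (4.3) and is linear when $U=0$. Local equilibrium holds along a typical history, although the evolution away from the two end sites is then generated by a bounded Hamiltonian.

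The proof gives no rate of convergence, and so no analogue of the extrapolation length computed in [4]. It also excludes completely empty or full reservoirs, for which the constant in (4.7) diverges. These two questions are natural next steps, together with higher dimensions and lattices that react to the bosons.
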